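\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{problem*}{Problem}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\flog}[1]{\lfloor \log_2 #1\rfloor}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{(#1)} \emph{#2}\par\medskip}

\begin{document}

\title[The toric ideal of a matroid is generated in logarithmic degree]
{The toric ideal of a matroid\\ is generated in logarithmic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
White conjectured that the toric ideal of every matroid is generated by
quadrics. This is known for graphic matroids and for several other classes,
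but for arbitrary matroids the best bound on the degrees of generators has
been linear in the rank. We give a combinatorial proof that the toric ideal of
any matroid of rank $r$ is generated in degree at most $8\flog{r}+2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid of positive rank on a finite set $E$, and let $\KK$ be a
field. The \emph{toric ideal} $I_M$ is the kernel of the homomorphism
\[
\KK[y_B : B \text{ a base of } M]\longrightarrow \KK[x_e : e\in E],
\qquad y_B\longmapsto \prod_{e\in B}x_e .
\]
It records the ways in which two lists of bases can have the same multiset
union.

White \cite{Wh} conjectured that $I_M$ is generated by the quadrics that come
from exchanging a single pair of elements between two bases. Blasiak \cite{Bl}
proved this for graphic matroids. It fails in general: Larson \cite{Lar} found
a binary counterexample of rank nine. The following weaker conjecture, also
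due to White, is still open.

\begin{conjecture}\label{conj:white}
For every matroid $M$, the ideal $I_M$ is generated in degree two.
\end{conjecture}

We bound the degrees of generators with no hypothesis on the matroid.

\begin{theorem}\label{thm:main}
Let $M$ be a matroid, let $d$ be the smaller of its rank and its corank, and
suppose $d\ge1$. Then $I_M$ is generated by binomials of degree at most
$8\flog{d}+2$.
\end{theorem}

Earlier work on Conjecture \ref{conj:white} goes in two directions. The first
extends Blasiak's theorem to other classes. These include matroids of rank
three \cite{Ka}, sparse paving and paving matroids \cite{Bo,YY}, strongly base
orderable matroids \cite{LM}, and frame matroids satisfying a linearity
condition \cite{Mc}. B\'erczi, M\'atrav\"olgyi and Schwarcz \cite{BMS} treated
pairs of bases in regular matroids. Recently Ercan \cite{Er} proved White's
conjecture for all regular matroids, for split matroids, and for matroids with
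$d\le5$, among others.

The second direction seeks statements valid for all matroids. Laso\'n and
Micha{\l}ek \cite{LM} proved White's conjecture up to saturation. Laso\'n
\cite{Las} showed that in rank $r$ the ideal $I_M$ has a Gr\"obner basis of
degree at most $(r+3)!$. The best previous bound on the generators is Ercan's:
$I_M$ is generated in degree at most $d$ when $d\ge6$
\cite[Theorem 10.4]{Er}. Theorem \ref{thm:main} replaces this linear bound by
a logarithmic one, which is smaller as soon as $d\ge43$. Gr\"obner bases behave
differently. A quadratic one need not exist \cite{BCLLM,DFMR}, and reverse
lexicographic ones can require degree $\binom{d+1}{2}$ \cite[Theorem D]{Er}.

We do not prove Conjecture \ref{conj:white}, nor a bound independent of $d$.
On the special classes above, the known results are sharper than Theorem
\ref{thm:main}.

Blasiak \cite[Section 5]{Bl} asked for a version of White's conjecture that
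involves several matroids. Our induction requires such a version, and proves
the following.

\begin{theorem}\label{thm:several}
Let $N_1,\dots,N_q$ be matroids on $E$ of positive ranks $r_1,\dots,r_q$. Take
a variable $y_{s,B}$ for each $s$ and each base $B$ of $N_s$. The kernel of
the homomorphism $y_{s,B}\mapsto t_s\prod_{e\in B}x_e$ is generated by
binomials that, for every $s$, have degree at most $8\flog{r_s}+2$ in the
variables $y_{s,B}$.
\end{theorem}

The method also applies to a companion conjecture of Laso\'n \cite{Las}, which
asserts the conclusion of the next theorem for all $k\ge2$. Ercan showed that
this conclusion can fail for $k=2$. He proved it when $3k\ge2r$, and when
$k\ge5$ and $3k\ge2r-2$ \cite[Theorems 14.1 and 12.1]{Er}.

\begin{theorem}\label{thm:common}
Let $M$ be a matroid of rank $r\ge1$ on a set $E$ of size $kr+1$, and let
$u,v\in E$. Suppose that each of $E-u$ and $E-v$ can be partitioned into $k$
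bases. If $k\ge3\flog{r}+2$, then the two partitions can be chosen to have a
base in common.
\end{theorem}

In Section 2 we reduce Theorems \ref{thm:main} and \ref{thm:several} to the
connectivity of certain graphs. In Section 3 we prove that these graphs are
connected. In Section 4 we prove Theorem \ref{thm:common}. In Section 5 we
explain what separates our bound from a constant.

\section{Reduction}

All matroids from now on have the same nonempty ground set $E$. A matroid on a
subset of $E$ is extended to $E$ by loops. In sums of vectors we identify a
subset of $E$ with its incidence vector, and an element with the corresponding
unit vector. For $w\in\ZZ^E$ and $F\subseteq E$ we write $w(F)$ for the sum of
the coordinates of $w$ in $F$.

A \emph{system} is a list $\cM=(M_1,\dots,M_m)$ of matroids, and the indices
$1,\dots,m$ are its \emph{positions}. A \emph{selection} of $\cM$ is a list
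$X=(X_1,\dots,X_m)$ in which $X_i$ is a base of $M_i$. Its \emph{sum} is
$X_1+\dots+X_m\in\ZZ^E$. We say that $\cM$ \emph{attains} $w$ if some
selection has sum $w$.

Suppose that $M_1=\dots=M_k=N$. Let $\fG_k(\cM,w)$ be the graph whose vertices
are the selections with sum $w$, where distinct selections $X$ and $Y$ are
adjacent if $X_i=Y_j$ for some $i,j\le k$. In particular, reordering the first
$k$ entries of a selection does not change its component.

We call $N$ \emph{$k$-linked} if $\fG_k(\cM,w)$ is connected for every system
$\cM$ beginning with $k$ copies of $N$ and every $w$ attained by $\cM$. The
matroids $M_{k+1},\dots,M_m$ are arbitrary in this definition. A $k$-linked
matroid is $k'$-linked for all $k'\ge k$, because $\fG_{k'}(\cM,w)$ contains
all the edges of $\fG_k(\cM,w)$.

When $m=k$ and $w$ is the all-ones vector, $\fG_k(\cM,w)$ is an ordered
version of Blasiak's $k$-base graph. The following proposition is the
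corresponding version of his reduction \cite[Proposition 2.1]{Bl}.

\begin{proposition}\label{prop:reduction}
In the setting of Theorem \ref{thm:several}, suppose that $N_s$ is
$(g_s+1)$-linked for each $s$. Then the kernel is generated by binomials that,
for every $s$, have degree at most $g_s$ in the variables $y_{s,B}$.
\end{proposition}

\begin{proof}
The kernel is spanned by differences of two monomials with the same image.
Such a difference has the form $y^X-y^Y$, where $X$ and $Y$ are selections
with the same sum $w$ of a system $\cM$ consisting of $k_s$ copies of $N_s$
for each $s$. We induct on $\sum_s k_s$.

If $k_s\le g_s$ for all $s$, the binomial is one of the proposed generators.
Otherwise choose $s$ with $k_s>g_s$, list the copies of $N_s$ first, and take
a path $X=X^0,\dots,X^p=Y$ in $\fG_{k_s}(\cM,w)$. Then
\[
y^X-y^Y=\sum_{t=0}^{p-1}\bigl(y^{X^t}-y^{X^{t+1}}\bigr).
\]
Each summand is a variable times a binomial of smaller degree in the kernel,
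so the induction hypothesis applies.
\end{proof}

We will prove the following in Section 3.

\begin{theorem}\label{thm:linked}
Every matroid of rank $r\ge1$ is $(8\flog{r}+3)$-linked.
\end{theorem}

Together with Proposition \ref{prop:reduction}, this gives Theorem
\ref{thm:several}. For $q=1$ the kernel there is $I_{N_1}$, since all bases
have the same positive size. Complementing bases identifies $I_M$ with
$I_{M^*}$, so Theorem \ref{thm:main} follows by taking $N_1$ to be whichever
of $M$ and $M^*$ has rank $d$.

\section{Proof of the logarithmic bound}

We begin with some notation and five lemmas. Write $r_M$ for the rank function
of $M$. A set $F\subseteq E$ is \emph{tight} for a base $B$ in $M$ if
$|B\cap F|=r_M(F)$. By submodularity, the tight sets for $B$ are closed under
union and intersection. If $B$ is a base of $M'$ and every base of $M'$ is a
base of $M$, then $r_{M'}\le r_M$, so a set that is tight for $B$ in $M$ is
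also tight for $B$ in $M'$. A set is \emph{tight for a selection} $X$ if it is
tight for $X_i$ in $M_i$ for every $i$.

The one external result we need is the matroid partition theorem of Edmonds
and Fulkerson \cite{EF}. Applied after replacing elements by parallel copies,
it says that $\cM$ attains $w\in\ZZ^E$ if and only if
\begin{equation}\label{eq:partition}
w(F)\le\sum_{i=1}^m r_{M_i}(F)\quad\text{for all }F\subseteq E,
\quad\text{with equality for }F=E .
\end{equation}
(These conditions force $w\ge0$.)

We will work with selections whose sum is $w-u+v$ for some $u,v\in E$,
possibly equal. For such a selection $X$, a \emph{barrier} is a set that is
tight for $X$ and contains $u$ but not $v$.

\begin{lemma}\label{lem:barrier}
Let $X$ be a selection of $\cM$ with sum $w-u+v$. Then $\cM$ attains $w$ if
and only if $X$ has no barrier.
\end{lemma}

\begin{proof}
We have $w(F)=\sum_i|X_i\cap F|+|F\cap\{u\}|-|F\cap\{v\}|$, and
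$|X_i\cap F|\le r_{M_i}(F)$ for each $i$. So equality holds in
\eqref{eq:partition} for $F=E$, and the inequality fails for $F$ exactly when
$F$ is a barrier.
\end{proof}

\begin{lemma}\label{lem:rankone}
Every matroid $N$ of rank at most one is $2$-linked.
\end{lemma}

\begin{proof}
In rank zero all bases are equal, so suppose that $N$ has rank one. Let $X$
and $Y$ be vertices of $\fG_2(\cM,w)$, and put $a=\sum_{i>2}X_i$ and
$a'=\sum_{i>2}Y_i$. We induct on $\|a-a'\|_1$. If $a=a'$, then
$X_1+X_2=Y_1+Y_2$, so $X$ and $Y$ are equal or adjacent.

Otherwise choose $e$ with $a(e)>a'(e)$. Let $F$ be the largest set that avoids
$e$ and is tight for $(X_3,\dots,X_m)$. Since $a'(F)\le a(F)$ and
$a'(E)=a(E)$, some $f\notin F\cup\{e\}$ has $a'(f)>a(f)$. No set tight for
$(X_3,\dots,X_m)$ contains $f$ but not $e$. By Lemma \ref{lem:barrier},
$(M_3,\dots,M_m)$ attains $a-e+f$.

Now $\{f\}$ is one of $X_1,X_2$, and $\{e\}$ is one of $Y_1,Y_2$, hence a base
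of $N$. In $X$, replace one entry $\{f\}$ among the first two by $\{e\}$, and
replace the last $m-2$ entries by a selection with sum $a-e+f$. The result is
a neighbor of $X$ to which the induction hypothesis applies.
\end{proof}

Suppose that the first $\ell$ matroids of a system are
$N'\oplus N''_1,\dots,N'\oplus N''_\ell$, where $N'$ is a matroid on a set $S$
and each $N''_i$ is a matroid on $E-S$. To \emph{split} the system is to
replace these by $\ell$ copies of $N'$ followed by $N''_1,\dots,N''_\ell$.
Every selection splits into a selection with the same sum. Conversely, a
selection of the split system can be \emph{assembled} by matching its $\ell$
bases of $N'$ with the bases of the $N''_i$ in any order. Any two assemblies
of the same selection are related by a sequence of transpositions, each of
which changes at most two entries.

\begin{lemma}\label{lem:sum}
For $k\ge3$, a direct sum of $k$-linked matroids is $k$-linked.
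\end{lemma}

\begin{proof}
It suffices to treat $N=N'\oplus N''$. Let $\cM$ begin with $k$ copies of $N$,
and split these. Let $U$ be a selection of the split system with sum $w$.
Since $k\ge3$, all assemblies of $U$ lie in one component $[U]$ of
$\fG_k(\cM,w)$. We must show that $[U]=[V]$ for any two such selections.

As $N'$ is $k$-linked, we may assume that $U$ and $V$ have a base $C'$ of $N'$
in common, and after reordering, that it is the first entry of both. Set this
entry aside. As $N''$ is $k$-linked, what remains of $U$ and $V$ is joined by
a sequence of selections in which consecutive terms share a base $C''$ of
$N''$. Restore $C'$ to every term. Consecutive terms then have assemblies that
share the base $C'\cup C''$ of $N$, so they determine the same component.
\end{proof}

Next we recall the standard decomposition of a matroid along tight sets. Let
$N$ have rank $r$, let $X$ be a selection, and let $O$ be a nonempty set of
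positions that carry $N$. Let $\cT$ be the family of sets that are tight in
$N$ for every $X_i$ with $i\in O$. Choose a maximal chain
$\emptyset=F_0\subsetneq\dots\subsetneq F_p=E$ in $\cT$, and put
\[
N[X,O]=\bigoplus_{j=1}^{p}\,(N|F_j)/F_{j-1}.
\]
We call the sets $F_j-F_{j-1}$ the \emph{blocks} of $N[X,O]$. For $F\in\cT$
the set $(F\cap F_j)\cup F_{j-1}$ lies in $\cT$, so it equals $F_{j-1}$ or
$F_j$. Thus every member of $\cT$ is a union of blocks, and the blocks do not
depend on the chain.

The bases of $N[X,O]$ are the bases of $N$ for which all the $F_j$ are tight,
and they include the $X_i$ with $i\in O$. They all meet a given block, and
hence a given member of $\cT$, in the same number of elements. So they are
exactly the bases of $N$ for which every member of $\cT$ is tight. It follows
that if $O'\subseteq O$, then every base of $N[X,O']$ is a base of $N[X,O]$.

The next lemma lets us confine many positions to $N[X,O]$, provided that one
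position is left free.

\begin{lemma}\label{lem:confine}
Let $X$ be a selection of $\cM$ with sum $w-u+v$, and suppose that $\cM$
attains $w$. Let $O$ be a set of positions that carry $N$, and let $b\in O$.
Then $w$ is still attained after $N$ is replaced by $\Phi=N[X,O]$ in all the
positions of $O-b$.
\end{lemma}

\begin{proof}
We first note that for any bases $B,B'$ of $\Phi$,
\begin{equation}\label{eq:transfer}
\begin{gathered}
\text{if $F$ is tight for $B$ in $N$ and tight for $B'$ in $\Phi$,}\\
\text{then $F$ is tight for $B'$ in $N$.}
\end{gathered}
\end{equation}
Indeed, $r_N(F)=|B\cap F|\le r_\Phi(F)=|B'\cap F|$. Taking $B=X_b$, we see
that a barrier for $X$ in the new system is a barrier for $X$ in $\cM$. Now
apply Lemma \ref{lem:barrier}.
\end{proof}

A block of $N[X,O]$ is \emph{big} if its rank in $N[X,O]$ exceeds $r/2$. There
is at most one big block. For a position $c\notin O$ that carries $N$, let
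$\Phi=N[X,O\cup\{c\}]$, let $Z$ be the big block of $\Phi$ (or $\emptyset$ if
there is none), and let $D=X_c\cap Z$. We call $(\Phi,Z,D)$ the \emph{anchor}
of $(X,O,c)$. It depends only on the entries of $X$ in the positions
$O\cup\{c\}$.

Let $\Phi^D$ be the matroid whose bases are the bases $B$ of $\Phi$ with
$B\cap Z=D$. It is the direct sum of $\Phi|(E-Z)$ and the matroid on $Z$ whose
only base is $D$. To \emph{freeze} position $c$ is to replace $N$ by $\Phi^D$
in that position. Note that $X$ is still a selection after freezing.

The following lemma is the key to the proof.

\begin{lemma}\label{lem:freeze}
Let $X$ be a selection of $\cM$ with sum $w-u+v$, and suppose that $\cM$
attains $w$. Let $O$ and $G$ be disjoint sets of positions that carry $N$,
with $O\ne\emptyset$. Call $c\in G$ \emph{bad} if $w$ is no longer attained
when position $c$ is frozen using the anchor of $(X,O,c)$. Then at most two
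positions of $G$ are bad.
\end{lemma}

\begin{proof}
Fix $b\in O$. For $c\in G$ let $(\Phi_c,Z_c,D_c)$ be the anchor of $(X,O,c)$,
and write $N_c=\Phi_c^{D_c}$. We claim that
\begin{equation}\label{eq:unfreeze}
\begin{gathered}
\text{if $F$ is tight for $X_b$ in $N$ and for $X_c$ in $N_c$, and
$F\cap Z_c\in\{\emptyset,Z_c\}$,}\\
\text{then $F$ is tight for $X_c$ in $N$.}
\end{gathered}
\end{equation}
Indeed, $N_c$ and $\Phi_c$ have the same rank on such a set $F$. So $F$ is
tight for $X_c$ in $\Phi_c$, and \eqref{eq:transfer} applies.

Let $c$ be bad. By Lemma \ref{lem:barrier} there is a set $F_c$ that contains
$u$ but not $v$, is tight for $X_c$ in $N_c$, and is tight for $X_i$ in $M_i$
for all $i\ne c$. We have $Z_c\neq\emptyset$, since otherwise
\eqref{eq:unfreeze} would make $F_c$ a barrier for $X$ in $\cM$.

Suppose that three positions are bad, and denote them, in any order, by
$a,c,c'$. The set $F_a$ is tight in $N$ for every $X_i$ with
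$i\in O\cup\{c\}$. It is therefore a union of blocks of $\Phi_c$, so it
contains $Z_c$ or is disjoint from $Z_c$. The same holds for $Z_{c'}$. But
$Z_c$ and $Z_{c'}$ intersect, because each contains more than half of $X_b$.
Hence $F_a$ contains both of them or is disjoint from both. Call $a$
\emph{high} in the first case and \emph{low} in the second.

Two of the three bad positions are of the same kind, say $a$ and $c$. Put
$F=F_a\cup F_c$ if they are high, and $F=F_a\cap F_c$ if they are low. Then
$F$ contains $u$ but not $v$, and $F$ is tight for $X_i$ in $M_i$ for all
$i\ne a,c$.

The set $F_a$ is tight for $X_c$ in $N$, and hence in $N_c$. The set $F_c$ is
also tight for $X_c$ in $N_c$, and therefore so is $F$. Moreover, $F$ contains
$Z_c$ in the high case and is disjoint from $Z_c$ in the low case. By
\eqref{eq:unfreeze}, $F$ is tight for $X_c$ in $N$. By symmetry it is tight
for $X_a$ in $N$. Thus $F$ is a barrier for $X$ in $\cM$, contrary to Lemma
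\ref{lem:barrier}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linked}]
We induct on $r$. Lemma \ref{lem:rankone} covers $r=1$. Let $N$ have rank
$r\ge2$, and put
\[
\ell=8\flog{r}-5\ge3,\qquad k=\ell+8 .
\]
By the induction hypothesis and Lemma \ref{lem:rankone}, every matroid of rank
at most $r/2$ is $\ell$-linked. So by Lemma \ref{lem:sum}, the matroid
$\Phi|(E-Z)$ is $\ell$-linked for every anchor $(\Phi,Z,D)$.

Fix a system $\cM$ beginning with $k$ copies of $N$ and a vector $w$ that it
attains, and write $\fG=\fG_k(\cM,w)$. A vertex of $\fG$ \emph{fits} the anchor
$(\Phi,Z,D)$ if one of its first $k$ entries is a base of $\Phi^D$ and
$\ell-1$ others among these entries are bases of $\Phi$.

We first show that the vertices fitting a given anchor lie in one component.
We then join any two vertices by a sequence of selections whose sums are
nearly $w$, and attach an anchor to each term. Finally we show that
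consecutive anchors lead to the same component. These are statements (1), (2)
and (3) below. The idea of passing through selections with a slightly wrong
sum is borrowed from the ``improper'' states of Yamaguchi, Ogawa and Takemura
\cite{YOT}.

\step{1}{Any two vertices of $\fG$ that fit the same anchor $(\Phi,Z,D)$ are
in the same component.}

After reordering entries, both vertices are selections of the system obtained
from $\cM$ by putting $\Phi^D$ in position $1$ and $\Phi$ in positions
$2,\dots,\ell$. Split these $\ell$ positions, with $N'=\Phi|(E-Z)$. Let $U$ be
a selection of the split system with sum $w$. Its assemblies are vertices of
$\fG$, and they lie in one component $[U]$ because $k\ge3$.

Since $N'$ is $\ell$-linked, any two such selections are joined by a sequence
in which consecutive terms $U,V$ share a base $C$ of $N'$. Assemble both $U$
and $V$ so that $C$ is matched with $D$. The two assemblies share the base
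$C\cup D$ of $N$, so $[U]=[V]$. This proves (1).

\step{2}{For any vertices $X$ and $Y$ of $\fG$ there are selections
$X=X^0,\dots,X^p=Y$ of $\cM$ such that consecutive selections differ in one
position, and each $X^t$ has sum $w-u_t+v_t$ for some $u_t,v_t\in E$.}

Suppose that $X^t\ne Y$ has sum $w-u+v$. If $u\ne v$, then $v$ occurs more
often in $X^t$ than in $Y$, so $v\in X^t_i-Y_i$ for some $i$. If $u=v$, choose
$i$ with $X^t_i\ne Y_i$, and redefine $u=v$ to be an element of $X^t_i-Y_i$.

In either case, base exchange gives $v'\in Y_i-X^t_i$ such that $X^t_i-v+v'$
is a base of $M_i$. Let $X^{t+1}$ be the result of this exchange. Its sum is
$w-u+v'$. The quantity $\sum_i|X^t_i-Y_i|$ decreases at each step, so the
process ends at $Y$. This proves (2).

\medskip

Fix a sequence as in (2). For each $t$, apply Lemma \ref{lem:freeze} to $X^t$
with $O=\{4,\dots,k\}$ and $G=\{1,2,3\}$, and choose a position
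$c_t\in\{1,2,3\}$ that is not bad. Let $\alpha_t=(\Phi_t,Z_t,D_t)$ be the
anchor of $(X^t,\{4,\dots,k\},c_t)$. Let $\cM_t$ be the system obtained from
$\cM$ by freezing position $c_t$ using $\alpha_t$. Then $X^t$ is a selection
of $\cM_t$, and $\cM_t$ attains $w$.

\step{3}{For each $t<p$, some component of $\fG$ contains both a vertex that
fits $\alpha_t$ and a vertex that fits $\alpha_{t+1}$.}

Let $h$ be the position in which $X^t$ and $X^{t+1}$ differ. Choose a set
$O\subseteq\{4,\dots,k\}-\{h\}$ of size $\ell$, and put
\[
G=\{1,\dots,k\}-\bigl(O\cup\{c_t,c_{t+1},h\}\bigr).
\]
Then $|G|\ge k-\ell-3=5$. The positions in $O\cup G$ carry $N$ in both $\cM_t$
and $\cM_{t+1}$, and $X^t$ agrees with $X^{t+1}$ in these positions.

Apply Lemma \ref{lem:freeze} with these sets $O$ and $G$, once to $X^t$ in
$\cM_t$ and once to $X^{t+1}$ in $\cM_{t+1}$. Each application excludes at
most two positions, so some $c\in G$ is bad in neither. The triples
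$(X^t,O,c)$ and $(X^{t+1},O,c)$ have the same anchor $\beta=(\Psi,Z,D)$.

Fix $b\in O$. Starting from $\cM_t$, freeze position $c$ using $\beta$, and
then replace $N$ by $N[X^t,O]$ in the positions of $O-b$. By the choice of $c$
and by Lemma \ref{lem:confine}, the resulting system attains $w$. Let $U$ be
one of its selections with sum $w$. Then $U$ is a vertex of $\fG$.

The $\ell-1$ entries $U_i$ with $i\in O-b$ are bases of $N[X^t,O]$, and hence
of both $\Phi_t$ and $\Psi$. The entry $U_{c_t}$ is a base of $\Phi_t^{D_t}$,
and the entry $U_c$ is a base of $\Psi^D$. So $U$ fits both $\alpha_t$ and
$\beta$.

The same construction starting from $\cM_{t+1}$ gives a vertex $V$ that fits
both $\alpha_{t+1}$ and $\beta$. By (1) applied to $\beta$, the vertices $U$
and $V$ are in the same component. This proves (3).

\medskip

The vertex $X=X^0$ fits $\alpha_0$, and the vertex $Y=X^p$ fits $\alpha_p$. By
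(1) and (3), they are in the same component of $\fG$. Therefore $N$ is
$k$-linked, with $k=8\flog{r}+3$.
\end{proof}

\section{Two deletions share a base}

Call $N$ \emph{$k$-retaining} if the following holds for every system $\cM$
beginning with $k$ copies of $N$. Whenever $\cM$ attains both $w$ and $w-u+v$,
there are selections $X$ and $Y$ with these two sums such that $X_i=Y_j$ for
some $i,j\le k$. As before, a $k$-retaining matroid is $k'$-retaining for all
$k'\ge k$. Theorem \ref{thm:common} follows from the next theorem by taking
$\cM$ to be $k$ copies of $M$ and $w$ to be the incidence vector of $E-v$.

\begin{theorem}\label{thm:retaining}
Every matroid of rank $r\ge1$ is $(3\flog{r}+2)$-retaining.
\end{theorem}

\begin{proof}
The argument follows that of Theorem \ref{thm:linked}, but needs only one
anchor. We start with two observations.

\step{1}{A $k$-linked matroid is $k$-retaining.}

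We may assume $u\ne v$. Append to $\cM$ the matroid whose bases are $\{u\}$
and $\{v\}$. Extend a selection with sum $w$ by $\{v\}$, and a selection with
sum $w-u+v$ by $\{u\}$. Both extensions have sum $w+v$, so they are joined by
a path. Take an edge of this path along which the last entry changes. Deleting
the last entry from its two ends gives the required selections.

\step{2}{A direct sum of $k$-retaining matroids is $k$-retaining.}

Let $N=N'\oplus N''$ and split the first $k$ positions. There are selections
of the split system with the two given sums that share a base $C'$ of $N'$.
Set $C'$ and one copy of $N'$ aside. The remaining system attains $w-C'$ and
$w-C'-u+v$, and it has selections with these sums that share a base $C''$ of
$N''$. Restore $C'$ and assemble both selections so that $C'$ is matched with
$C''$. This proves (2).

\medskip

We now induct on $r$. Matroids of rank at most one are $2$-retaining by (1)
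and Lemma \ref{lem:rankone}. Let $N$ have rank $r\ge2$, and put
$\ell=3\flog{r}-1$ and $k=\ell+3$. Every matroid of rank at most $r/2$ is
$\ell$-retaining.

Suppose that $\cM$ begins with $k$ copies of $N$, that it attains $w$, and
that $X$ is a selection with sum $w-u+v$. Apply Lemma \ref{lem:freeze} with
$O=\{4,\dots,k\}$ and $G=\{1,2,3\}$. Let $c\in G$ be a position that is not
bad, and let $(\Phi,Z,D)$ be the anchor of $(X,O,c)$. Freeze position $c$, and
replace $N$ by $\Phi$ in the $\ell-1$ positions $5,\dots,k$.

The new system has $X$ as a selection, so it attains $w-u+v$. It also attains
$w$: by Lemma \ref{lem:confine} this would hold even with $N[X,O]$ in the
positions $5,\dots,k$, and every base of $N[X,O]$ is a base of $\Phi$.

Split the $\ell$ positions $c,5,\dots,k$, with $N'=\Phi|(E-Z)$. The matroid
$N'$ is $\ell$-retaining by (2). So the split system has selections with sums
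$w$ and $w-u+v$ that share a base $C$ of $N'$. Assemble both so that $C$ is
matched with $D$. This gives selections of $\cM$ that share the base $C\cup D$
of $N$.
\end{proof}

\section{Future work}

The logarithm in Theorem \ref{thm:main} has a single source. Each time the
rank is halved, eight positions are given up and treated as arbitrary
matroids. Their bases need not respect the blocks on which the induction
continues, and we do not know how to use these positions again at a later
stage. We also know of no example showing that any growth with the rank is
necessary.

\begin{problem*}
Is there an absolute constant $k$ such that every matroid is $k$-linked? Is
there one such that every matroid is $k$-retaining?
\end{problem*}

The value $k=2$ fails for both questions. Any nonzero quadratic binomial in
$I_M$ shows that $M$ is not $2$-linked, and the examples of
\cite[Theorem 14.1]{Er} are not $2$-retaining. If every matroid were
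$3$-linked, then Conjecture \ref{conj:white} would follow from Proposition
\ref{prop:reduction}.

Our argument replaces whole bases, and so it does not show that any particular
relation follows from single-element exchanges. Larson's example \cite{Lar}
shows that such exchanges do not always suffice in degree two. Laso\'n
\cite{Las} proved that they do suffice in all degrees above a threshold
depending only on the rank. It would be interesting to know whether this
threshold can also be taken logarithmic.

\begin{thebibliography}{99}

\bibitem{BCLLM} S. Backman, N. Cheung, M. Laso\'n, G. Liu and M. Micha{\l}ek,
\emph{The Gr\"obner version of White's conjecture is false},
arXiv:2606.13960 (2026).

\bibitem{BMS} K. B\'erczi, B. M\'atrav\"olgyi and T. Schwarcz,
\emph{Reconfiguration of basis pairs in regular matroids},
J. Combin. Theory Ser. B \textbf{177} (2026), 105--142.

\bibitem{Bl} J. Blasiak,
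\emph{The toric ideal of a graphic matroid is generated by quadrics},
Combinatorica \textbf{28} (2008), 283--297.

\bibitem{Bo} J. Bonin,
\emph{Basis-exchange properties of sparse paving matroids},
Adv. in Appl. Math. \textbf{50} (2013), 6--15.

\bibitem{DFMR} J. A. De Loera, L. Ferroni, S. Morales and J. Rambau,
\emph{There are matroid toric ideals without quadratic Gr\"obner bases},
arXiv:2606.11014 (2026).

\bibitem{EF} J. Edmonds and D. R. Fulkerson,
\emph{Transversals and matroid partition},
J. Res. Nat. Bur. Standards Sect. B \textbf{69B} (1965), 147--153.

\bibitem{Er} E. Ercan,
\emph{White's conjecture, exchange defects and sharp Gr\"obner bounds for
matroids}, arXiv:2612.02473 (2026).

\bibitem{Ka} K. Kashiwabara,
\emph{The toric ideal of a matroid of rank 3 is generated by quadrics},
Electron. J. Combin. \textbf{17} (2010), R28.

\bibitem{Lar} M. Larson,
\emph{Counterexamples to two conjectures about matroids},
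arXiv:2607.02208 (2026).

\bibitem{Las} M. Laso\'n,
\emph{On the toric ideals of matroids of a fixed rank},
Selecta Math. (N.S.) \textbf{27} (2021), article 18.

\bibitem{LM} M. Laso\'n and M. Micha{\l}ek,
\emph{On the toric ideal of a matroid},
Adv. Math. \textbf{259} (2014), 1--12.

\bibitem{Mc} S. McGuinness,
\emph{Frame matroids, toric ideals, and a conjecture of White},
Adv. in Appl. Math. \textbf{118} (2020), 102042.

\bibitem{Wh} N. White,
\emph{A unique exchange property for bases},
Linear Algebra Appl. \textbf{31} (1980), 81--91.

\bibitem{YOT} T. Yamaguchi, M. Ogawa and A. Takemura,
\emph{Markov degree of the Birkhoff model},
J. Algebraic Combin. \textbf{40} (2014), 293--311.

\bibitem{YY} Y.-C. Yu and C. H. Yuen,
\emph{White's conjecture for paving matroids},
arXiv:2510.04163 (2025).

\end{thebibliography}

\end{document}
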